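\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Minimal matching of independent points]
{Concentration Inequalities for the Minimal Matching of Independent Points in a Metric Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60E15, 60D05. Secondary 05C70, 90C27.}
\keywords{Minimal matching, concentration of measure, metric entropy, $T$-join, Euclidean functional.}

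\begin{abstract}
We study the length of a minimal matching of $n$ independent random points in a bounded metric space, where each point may have its own, arbitrary law. We prove that this length is subgaussian, with variance factor at most a universal multiple of $e_1^2+\dots+e_n^2$, where the $e_j$ are the entropy numbers of the space. In the cube $[0,1]^d$, $d\geq3$, this lowers the general bound on the fluctuations from $n^{(d-1)/(2d)}$ to the optimal order $n^{(d-2)/(2d)}$. Our variance factor is of the best possible order for every strictly concave power of a doubling metric, and it is within a factor of order $\log n$ of the truth in every space. In critical dimension the variance can grow logarithmically, even where that of the traveling salesman tour stays bounded. Whether this happens in the Euclidean square is left open.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

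This paper determines how much the length of a minimal matching can fluctuate when nothing is assumed about the random points except their independence. Together with the traveling salesman tour and the minimal spanning tree, the minimal matching is one of the basic examples in the probabilistic theory of Euclidean optimization, for which we refer to the monographs \cite{steele:1997} and \cite{yukich:1998}.

\begin{definition}
Let $(S,\rho)$ be a metric space, let $n$ be even, and let $x_1,\dots,x_n\in S$, with repetitions allowed. The \textit{minimal matching length} is
$$
M(x_1,\dots,x_n) := \min_{\pi} \sum_{\{i,j\}\in\pi} \rho(x_i,x_j),
$$
where $\pi$ ranges over the partitions of $\{1,\dots,n\}$ into pairs.
\end{definition}

For the traveling salesman problem, the corresponding question has a well-known answer. If $X_1,\dots,X_n$ are independent points of $[0,1]^d$, $d\geq2$, with arbitrary laws, then the length $L$ of their shortest tour satisfies
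\begin{equation} \label{e:tsp}
\P\bigl\{ |L-\E L|\geq t \bigr\} \leq C \exp\bigl( -c_d\, t^2/n^{1-2/d} \bigr), \quad t\geq0.
\end{equation}
The uniform planar case is due to Rhee and Talagrand \cite{rhee:talagrand:1989}. The general case follows from Talagrand's convex distance inequality \cite{talagrand:1995}; the argument in \cite[Chapter 6]{steele:1997} works in every dimension. One attaches to each point of a configuration a weight, so that moving any set of points shortens the tour by at most their total weight, and so that the squared weights sum to $O(n^{1-2/d})$.

For matchings, parity rules out such weights. Suppose that an odd number of points sit at one corner of the cube and all the others sit at the opposite corner. Then $M=\sqrt d$, and moving any single point to the other corner makes $M$ vanish. Every weight would therefore have to be at least $\sqrt d$. The standard inequality that survives this difficulty, and that needs only independence, is the one of Rhee \cite{rhee:1993} (see also \cite[Chapter 6]{yukich:1998}):
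\begin{equation} \label{e:rhee}
\P\bigl\{ |M-\E M|\geq t \bigr\} \leq C \exp\bigl( -c_d\, t^{2d/(d-1)}/n \bigr).
\end{equation}
It controls the fluctuations at the scale $n^{(d-1)/(2d)}$, which exceeds the scale in \eqref{e:tsp} by the factor $n^{1/(2d)}$.

Better results are available for identically distributed points. For uniform samples, see Rhee \cite{rhee:1994} and the treatment of simple matching in \cite[Section 11]{talagrand:1995}. The closest recent work is that of Feng \cite{feng:2026}, who bounds the variance for iid samples in metric spaces by means of a random walk on multinomial cell counts. The bipartite problem, which behaves differently, has been studied for uniform samples in \cite{dachille:mattesini:trevisan:2026} and \cite{goldman:koch:trevisan:2026}. An iid sample has the useful feature that a point can be passed to a neighboring cell without much change in likelihood, so that parities can be repaired locally. This feature is lost when the laws differ. For example, each $X_i$ may take just two values, far away from one another, and then no point can make a short move.

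We prove \eqref{e:tsp} for the minimal matching of arbitrary independent points in every dimension $d\geq3$. It is a special case of one inequality that holds in all bounded metric spaces (Theorem \ref{t:upper}). We also prove a converse (Theorem \ref{t:lower}), which identifies the order of the largest possible variance for every bounded subset of a Euclidean space and every cost $|x-y|^p$, $0<p<1$. In the Euclidean square our result falls short of \eqref{e:tsp}: we reduce the scale $n^{1/4}$ of \eqref{e:rhee} to $\sqrt{\log n}$, and we do not know whether the logarithm is needed there.

The proof does not try to show that every point has a small influence on $M$. After a symmetrization, we show that among any $m$ points that are still undetermined, at least one has a small influence on the conditional mean. Revealing such a point at each step produces a martingale with small increments.

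The paper is arranged as follows. Section \ref{sec:main} states the general upper and lower bounds, and then works them out in three regimes, according to the dimension of the space. The longer proofs are collected in the Appendix.

We close the introduction with two conventions. The space $S$ is always nonempty, separable and bounded. Moreover, $n\geq2$ is even; odd $n$ is covered in Remark \ref{r:odd}.

\section{Concentration Inequalities for the Matching Length} \label{sec:main}

For $j\geq1$, the $j$-th \textit{entropy number} of $(S,\rho)$ is
$$
e_j := \inf\bigl\{ r>0 : S \text{ can be covered by } j \text{ sets of diameter at most } r \bigr\}.
$$
The sequence $(e_j)$ is non-increasing, and $e_1$ is the diameter of $S$. Our variance factor is
\begin{equation} \label{e:sigma}
\sigma_n^2 := \sum_{j=1}^n e_j^2 = \int_0^\infty 2r \min\bigl\{ N(r)-1,\, n \bigr\}\, dr,
\end{equation}
where $N(r)$ is the least number of sets of diameter at most $r$ that cover $S$. The second equality holds because the minimum in the integrand equals $\#\{j\leq n: e_j>r\}$ for almost every $r$.

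Here is the main result. Its proof is given in Section \ref{s:proof.upper}.

\begin{theorem} \label{t:upper}
There is a universal constant $C_0$ with the following property. If $X_1,\dots,X_n$ are independent random points of $S$, and $M=M(X_1,\dots,X_n)$, then
\begin{equation} \label{e:mgf}
\E\bigl\{ e^{\lambda (M-\E M)} \bigr\} \leq \exp\bigl( C_0\lambda^2\sigma_n^2 \bigr), \quad \lambda\in\bbr.
\end{equation}
Consequently, $\Var M\leq 2C_0\sigma_n^2$, and
$$
\P\bigl\{ |M-\E M| > t\sigma_n \bigr\} \leq 2e^{-t^2/(4C_0)}, \quad t\geq0.
$$
\end{theorem}

To measure the accuracy of this bound, define the \textit{worst-case variance}
$$
v_n := \sup \Var M(X_1,\dots,X_n),
$$
the supremum being over all independent $S$-valued $X_1,\dots,X_n$. We say that pairs $\{a_i,b_i\}$, $i=1,\dots,m$, made of $2m$ distinct points, form an \textit{optimal family} if they are a minimal matching of those points.

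\begin{proposition} \label{p:lower}
Every optimal family with $2m\leq n$ satisfies
\begin{equation} \label{e:family}
v_n \geq \frac14 \sum_{i=1}^m \rho(a_i,b_i)^2.
\end{equation}
Furthermore, in every space $S$,
\begin{equation} \label{e:one.scale}
v_n \geq \frac1{72} \max_{1\leq j\leq n} j e_j^2 \geq \frac{\sigma_n^2}{72(1+\log n)}.
\end{equation}
\end{proposition}

\begin{proof}
Let $X_{2i-1}=a_i$, let $X_{2i}$ be uniform on $\{a_i,b_i\}$, and put the remaining $n-2m$ points at one fixed location. By the triangle inequality, two coincident points may be deleted without changing $M$. Since a subfamily of an optimal family is optimal, $M$ is the sum of $\rho(a_i,b_i)$ over those $i$ for which $X_{2i}=b_i$. This gives \eqref{e:family}.

If $e_j>0$, then $S$ contains $j+1$ points at mutual distances greater than $e_j/3$. Otherwise, a maximal set with this separation would yield a cover by $j$ balls of diameter at most $2e_j/3$. Take a minimal matching of $2m$ of these points, where $m=\lfloor (j+1)/2\rfloor$. Then $j\leq 2m\leq n$, and \eqref{e:family} shows that $v_n\geq je_j^2/72$. The last inequality follows from $\sum_{j\leq n}1/j\leq 1+\log n$.
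\end{proof}

For concave costs, the logarithm in \eqref{e:one.scale} can be removed. Recall that a metric space is \textit{doubling} if there is a constant $K$ such that, for every $r>0$, each ball of radius $2r$ can be covered by $K$ balls of radius $r$. Every subset of $\bbr^d$ is doubling, with $K$ depending only on $d$. The next theorem is proved in Section \ref{s:proof.lower}.

\begin{theorem} \label{t:lower}
Let $(S,\delta)$ be doubling with constant $K$, let $0<p<1$, and equip $S$ with the metric $\rho=\delta^p$. Then there is $c=c(p,K)>0$ such that, for every even $n$,
$$
c\,\sigma_n^2 \leq v_n \leq 2C_0\,\sigma_n^2.
$$
\end{theorem}

\begin{remark} \label{r:odd}
For odd $n$, it is customary to leave one point unmatched. Adding a fixed point to the sample then increases $M$ by an amount in $[0,e_1]$. Hence, by Hoeffding's lemma and the Cauchy--Schwarz inequality, Theorem \ref{t:upper} remains true with a larger constant.
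\end{remark}

\begin{remark}
Let $S$ be finite, and take any random graph on $S$ with independent edges. The edge probabilities need not be related to $\rho$. Encode each potential edge $\{a,b\}$ by two points: the first is $a$, and the second is $b$ or $a$ according to whether the edge is present or absent. Then $M$ is the cost of a minimal $T$-join in $(S,\rho)$, where $T$ is the set of vertices of odd degree. Since $e_j=0$ for $j\geq|S|$, this cost is subgaussian with variance factor $O(\sigma_{|S|}^2)$, however many edges there are.
\end{remark}

In the rest of this section, we assume that $S$ has dimension $D>0$, in the sense that
\begin{equation} \label{e:dimension}
e_j \asymp j^{-1/D}.
\end{equation}
Here $\asymp$ means that the ratio of the two sides is bounded away from zero and infinity. For instance, $[0,1]^d$ with the metric $|x-y|^p$, $0<p\leq1$, has $D=d/p$. There are three cases:
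\begin{align*}
&(i)\ \ D>2, \ \text{ where } \sigma_n^2\asymp n^{1-2/D}; \\
&(ii)\ \ D=2, \ \text{ where } \sigma_n^2\asymp \log n; \\
&(iii)\ \ D<2, \ \text{ where } \sigma_n^2\asymp 1.
\end{align*}

\subsection{Polynomial Variance in the First Regime}

If $D>2$, the finest scales dominate \eqref{e:sigma}. Theorem \ref{t:upper} and the choice $j=n$ in \eqref{e:one.scale} give $v_n\asymp n^{1-2/D}$. In the Euclidean cube, subdivision into $\lfloor j^{1/d}\rfloor^d$ equal cubes shows that $e_j\leq 2\sqrt d\, j^{-1/d}$. Therefore $\sigma_n^2\leq 12\,d\,n^{1-2/d}$ for $d\geq3$, and we obtain the analogue of \eqref{e:tsp}.

\begin{corollary}
Let $d\geq3$, and let $X_1,\dots,X_n$ be independent random points of $[0,1]^d$, with the Euclidean metric. Then
$$
\P\bigl\{ |M-\E M|\geq t \bigr\} \leq 2\exp\Bigl( -\frac{t^2}{48\,C_0\, d\, n^{1-2/d}} \Bigr), \quad t\geq0.
$$
For each such $d$, the order $n^{1-2/d}$ cannot be improved.
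\end{corollary}

\subsection{Logarithmic Variance in the Second Regime}

If $D=2$, all dyadic scales contribute comparable amounts to \eqref{e:sigma}, and Theorem \ref{t:upper} gives
\begin{equation} \label{e:critical}
\P\bigl\{ |M-\E M|\geq t \bigr\} \leq 2\exp\bigl( -c\,t^2/\log n \bigr).
\end{equation}
Theorem \ref{t:lower} shows that the logarithm cannot be dropped in general.

\begin{corollary}
For $S=[0,1]$ and $\rho(x,y)=|x-y|^{1/2}$, we have $v_n\asymp\log n$.
\end{corollary}

In this space, the tour that visits the points in increasing order has squared edge costs summing to at most $2$. This is the only geometric input in the proof of the planar case of \eqref{e:tsp}, so the shortest tour has bounded variance here. The worst-case fluctuations of tours and matchings can thus have different orders.

\begin{remark}
In the Euclidean square, \eqref{e:critical} holds, but Theorem \ref{t:lower} does not apply. We obtain only $c\leq v_n\leq C\log n$. The inequality \eqref{e:family} cannot improve the lower bound, because the squared edge lengths of a minimal matching in the square have a bounded sum \cite{bern:eppstein:1993}. Among all cubes $[0,1]^d$ with costs $|x-y|^p$, $0<p\leq1$, the case $(d,p)=(2,1)$ is the only one in which we do not determine the order of $v_n$.
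\end{remark}

\subsection{Bounded Variance in the Third Regime}

If $D<2$, the coarsest scales dominate. The choice $j=1$ in \eqref{e:one.scale} gives $v_n\asymp1$. The upper bound does not require the regularity \eqref{e:dimension}.

\begin{corollary}
If $\int_0^1 rN(r)\,dr<\infty$, then there is $c=c(S)>0$ such that
$$
\P\bigl\{ |M-\E M|\geq t \bigr\} \leq 2e^{-ct^2}, \quad t\geq0,
$$
for every $n$ and all independent $X_1,\dots,X_n$ in $S$.
\end{corollary}

This applies to every bounded Euclidean set of upper box dimension less than $2$, such as the Sierpi\'nski carpet.

\section{Appendix}

In Section \ref{s:chains}, we express the matching length as a norm. Section \ref{s:graph} contains a lemma on multigraphs, from which we deduce in Section \ref{s:influence} that some variable always has a small influence. Theorems \ref{t:upper} and \ref{t:lower} are then proved in Sections \ref{s:proof.upper} and \ref{s:proof.lower}.

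\subsection{The Matching Norm} \label{s:chains}

Let $\Z$ be the collection of finite subsets of $S$ of even size. We write $+$ for the symmetric difference, under which $\Z$ is an abelian group. Put $[x,y]:=\{x\}+\{y\}$, so that $[x,x]=\emptyset$. For $T\in\Z$, let $\|T\|$ be the minimal matching length of $T$, with $\|\emptyset\|=0$. The following facts are standard in the theory of $T$-joins.

\begin{lemma} \label{l:norm}
For any finitely many points $x_k,y_k\in S$,
\begin{equation} \label{e:trails}
\Bigl\| \sum_k [x_k,y_k] \Bigr\| \leq \sum_k \rho(x_k,y_k).
\end{equation}
Moreover, $\|T+T'\|\leq\|T\|+\|T'\|$, and $M(x_1,\dots,x_n)=\bigl\|\{x_1\}+\dots+\{x_n\}\bigr\|$.
\end{lemma}

\begin{proof}
The set $\sum_k[x_k,y_k]$ consists of the vertices of odd degree in the multigraph with edges $x_ky_k$. The edges of a multigraph can be partitioned into closed trails and trails that join the odd vertices in pairs. Applying the triangle inequality along the latter trails proves \eqref{e:trails}. Subadditivity of $\|\cdot\|$ and the inequality $M\geq\|\sum_i\{x_i\}\|$ follow by applying \eqref{e:trails} to minimal matchings. For the reverse inequality, first match coincident points with each other.
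\end{proof}

Call $F:\Z\to\bbr$ \textit{$1$-Lipschitz} if $|F(T)-F(T')|\leq\|T+T'\|$ for all $T,T'\in\Z$. By Lemma \ref{l:norm}, the norm itself is $1$-Lipschitz. If $F$ is $1$-Lipschitz, then so is each translate $T\mapsto F(T_0+T)$, $T_0\in\Z$.

\subsection{A Subgraph of Bounded Resistance} \label{s:graph}

For a real function $\varphi$ on the vertices of a multigraph and a set $E$ of its edges, write
$$
\En_E(\varphi) := \sum_{k\in E} \bigl( \varphi(u_k)-\varphi(w_k) \bigr)^2,
$$
where $u_k$ and $w_k$ are the ends of the edge $k$. The next lemma finds a subgraph in which all effective resistances remain bounded after any one edge is deleted. It combines two known ideas. One is to extract an expanding subgraph by an extremal choice, as in Koml\'os and Szemer\'edi \cite{komlos:szemeredi:1996}. The other is that isoperimetry with exponent greater than $1/2$ bounds resistances; see \cite{benjamini:kozma:2005}, and \cite{alev:anari:lau:gharan:2018} for a closely related decomposition theorem.

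\begin{lemma} \label{l:graph}
Let $G$ be a nonempty finite multigraph without loops, with maximal degree at most $32$, and with at least $8$ times as many edges as vertices. Then $G$ has a subgraph $(V,E)$ with $E\neq\emptyset$ such that, for every $i\in E$ and every $\varphi:V\to\bbr$,
$$
\max_V\varphi-\min_V\varphi \leq 101\, \En_{E\setminus\{i\}}(\varphi)^{1/2}.
$$
\end{lemma}

\begin{proof}
For a set $A$ of vertices, let $E(A)$ be the set of edges with both ends in $A$. Among the nonempty sets that satisfy
$$
|E(A)| > 8\bigl( |A|-|A|^{3/4} \bigr),
$$
choose one of least size. Call it $V$, and let $E=E(V)$. The whole vertex set satisfies the inequality, so $V$ exists. No singleton satisfies it, so $|V|\geq2$ and $E\neq\emptyset$.

Split $V$ into two parts of sizes $1\leq a\leq b$. By minimality, the number of edges between the parts is greater than
$$
8\bigl( a^{3/4}+b^{3/4}-(a+b)^{3/4} \bigr) \geq 8\bigl(2-2^{3/4}\bigr)a^{3/4} \geq 2a^{3/4}.
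$$
Here we used that $(a+b)^{3/4}-b^{3/4}$ decreases in $b$. Now fix $i\in E$ and put $E'=E\setminus\{i\}$. At least $a^{3/4}$ edges of $E'$ join the two parts.

Let $q=|V|$, and order the vertices so that the values of $\varphi$ are $t_1\leq\dots\leq t_q$. Let $\kappa_s$ be the number of edges of $E'$ between the first $s$ vertices and the others. For $j\in\{1,2,4,\dots\}$, let $I_j$ be the set of integers $s\leq q/2$ with $j\leq s<2j$. An edge counted by some $\kappa_s$, $s\in I_j$, has an end among the first $2j$ vertices, so there are at most $64j$ such edges. The gaps $t_{s+1}-t_s$ that an edge $k$ crosses add up to $|\varphi(u_k)-\varphi(w_k)|$. Hence, by the Cauchy--Schwarz inequality,
$$
j^{3/4}\sum_{s\in I_j}(t_{s+1}-t_s) \leq \sum_{s\in I_j}\kappa_s\,(t_{s+1}-t_s) \leq (64j)^{1/2}\,\En_{E'}(\varphi)^{1/2}.
$$
Dividing by $j^{3/4}$ and summing over $j$, we get
$$
\sum_{1\leq s\leq q/2}(t_{s+1}-t_s) \leq \frac{8}{1-2^{-1/4}}\,\En_{E'}(\varphi)^{1/2}.
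$$
The same estimate for $-\varphi$ covers the gaps with $s\geq q/2$. Since $16/(1-2^{-1/4})<101$, the lemma follows.
\end{proof}

\subsection{A Variable of Small Influence} \label{s:influence}

Fix points $a_1,b_1,\dots,a_m,b_m\in S$, not necessarily distinct. Let $\xi=(\xi_1,\dots,\xi_m)$ be uniform on $\{0,1\}^m$, and set
$$
T(\xi) := \sum_{i:\,\xi_i=1}[a_i,b_i], \qquad \chi_i(\xi) := (-1)^{\xi_i}.
$$
For a $1$-Lipschitz function $F$, define
$$
g_i := \E\bigl\{ F(T(\xi))\,\chi_i(\xi) \bigr\}, \quad i=1,\dots,m.
$$
Then
\begin{equation} \label{e:influence}
\E\bigl\{ F(T(\xi)) \,\big|\, \xi_i \bigr\}-\E F(T(\xi)) = g_i\chi_i(\xi)
\qquad\text{and}\qquad |g_i|\leq \tfrac12\rho(a_i,b_i).
\end{equation}

The next lemma is the main step. It shows that some $g_i$ is small even if all the distances $\rho(a_i,b_i)$ are large. The proof adds two auxiliary points, one fixed and one movable. Enlarging a state space by two defects is a device from Markov chain sampling, used by Jerrum and Sinclair \cite{jerrum:sinclair:1989} and in the worm algorithm of Prokof'ev and Svistunov \cite{prokofev:svistunov:2001}.

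\begin{lemma} \label{l:influence}
Put $c_m:=203\,e_N$, where $N=\max\{1,\lfloor m/16\rfloor\}$. Then
$$
\min_{1\leq i\leq m}|g_i| \leq c_m.
$$
\end{lemma}

\begin{proof}
For $m<16$, this follows from \eqref{e:influence}. Assume that $m\geq16$, so that $N\leq m/16$. Fix $r>e_N$. It is enough to find $i$ with $|g_i|\leq203r$.

\smallskip
\noindent\underline{\textit{Part I}} We first construct a multigraph. Cover $S$ by $N$ sets of diameter at most $r$, and assign each of the $2m$ labeled points $a_i,b_i$ to one set that contains it. Within each set, divide the assigned points into groups of $32$ and at most one smaller nonempty group. The total number of groups is at most $m/16+N\leq m/8$.

Let $G$ have these groups as its vertices. For $i=1,\dots,m$, let the edge $i$ join the group $u_i$ of $a_i$ to the group $w_i$ of $b_i$. If some edge $i$ is a loop, then $|g_i|\leq r/2$ by \eqref{e:influence}, and we are done. Otherwise, Lemma \ref{l:graph} applies and provides a subgraph $(V,E)$.

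\smallskip
\noindent\underline{\textit{Part II}} Choose a point $z_u$ from each group $u\in V$, and fix $o\in V$. For $u\in V$ and $i\in E$, define
$$
f_u(\xi) := F\bigl( T(\xi)+[z_o,z_u] \bigr), \qquad \varphi_i(u) := \E\bigl\{ f_u(\xi)\chi_i(\xi) \bigr\}.
$$
In particular, $\varphi_i(o)=g_i$.

Let $k\in E$, and let $\xi^k$ denote $\xi$ with its $k$-th coordinate changed. The sum of the two sets at which $F$ is evaluated in $f_{w_k}(\xi^k)$ and $f_{u_k}(\xi)$ is
$$
[a_k,b_k]+[z_{u_k},z_{w_k}] = [a_k,z_{u_k}]+[b_k,z_{w_k}].
$$
By \eqref{e:trails}, its norm is at most $2r$. Thus the function $\Delta_k(\xi):=f_{w_k}(\xi^k)-f_{u_k}(\xi)$ satisfies $|\Delta_k|\leq2r$. Since $\xi^k$ is again uniform,
$$
\E\{\Delta_k\chi_i\} =
\begin{cases}
\varphi_i(w_k)-\varphi_i(u_k) & \text{if } i\neq k,\\
-\varphi_k(w_k)-\varphi_k(u_k) & \text{if } i=k.
\end{cases}
$$
The $\chi_i$ are orthonormal, so Bessel's inequality yields
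\begin{equation} \label{e:bessel}
\bigl( \varphi_k(u_k)+\varphi_k(w_k) \bigr)^2+\sum_{i\in E\setminus\{k\}}\bigl( \varphi_i(u_k)-\varphi_i(w_k) \bigr)^2 \leq 4r^2.
\end{equation}

Sum \eqref{e:bessel} over $k\in E$, drop the first term, and exchange the order of summation. This gives
$$
\sum_{i\in E}\En_{E\setminus\{i\}}(\varphi_i) \leq 4r^2|E|.
$$
Hence there is $i\in E$ with $\En_{E\setminus\{i\}}(\varphi_i)\leq4r^2$. By Lemma \ref{l:graph}, any two values of this $\varphi_i$ differ by at most $202r$. On the other hand, \eqref{e:bessel} with $k=i$ shows that the average of $\varphi_i(u_i)$ and $\varphi_i(w_i)$ has modulus at most $r$. Therefore $|g_i|=|\varphi_i(o)|\leq203r$.
\end{proof}

\subsection{Proof of Theorem \ref{t:upper}} \label{s:proof.upper}

We first treat the random sets $T(\xi)$ by the Azuma--Hoeffding method, revealing the variables in an adaptive order. We then pass to general laws by symmetrization.

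\begin{proof}
\noindent\underline{\textit{Part I}} Let $s_m^2:=c_1^2+\dots+c_m^2$, with $s_0=0$. We claim that, for all choices of $a_1,b_1,\dots,a_m,b_m$, all $1$-Lipschitz $F$, and all $\lambda\in\bbr$, the variable $Y=F(T(\xi))$ satisfies
\begin{equation} \label{e:two.point}
\E\bigl\{ e^{\lambda(Y-\E Y)} \bigr\} \leq e^{\lambda^2s_m^2/2}.
\end{equation}
We argue by induction on $m$, the case $m=0$ being trivial. By Lemma \ref{l:influence}, there is an index $i$ with $|g_i|\leq c_m$. Given $\xi_i$, the variable $Y$ has the same form for the other $m-1$ pairs, with either $F$ or its translate by $[a_i,b_i]$. The induction hypothesis and \eqref{e:influence} give
$$
\E\bigl\{ e^{\lambda(Y-\E Y)} \,\big|\, \xi_i \bigr\} \leq e^{\lambda g_i\chi_i(\xi)}\, e^{\lambda^2s_{m-1}^2/2}.
$$
Taking expectations and using $\cosh(\lambda g_i)\leq e^{\lambda^2c_m^2/2}$ proves \eqref{e:two.point}.

\smallskip
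\noindent\underline{\textit{Part II}} Let $(X_1',\dots,X_n')$ be an independent copy of $(X_1,\dots,X_n)$, with minimal matching length $M'$. Let $\xi$ be uniform on $\{0,1\}^n$ and independent of both samples. Put
$$
a_i=X_i,\qquad b_i=X_i',\qquad F(T)=\bigl\| \{X_1\}+\dots+\{X_n\}+T \bigr\|.
$$
Exchange $X_i$ and $X_i'$ for each $i$ with $\xi_i=1$. By independence, this preserves the joint law of the two samples. By Lemma \ref{l:norm}, the two matching lengths after the exchange are
$$
Y=F(T(\xi)) \qquad\text{and}\qquad Y'=F(T(\mathbf 1-\xi)),
$$
where $\mathbf 1=(1,\dots,1)$. So $(Y,Y')$ has the same law as $(M,M')$.

Write $\E_\xi$ for the expectation over $\xi$ with both samples fixed. Under this expectation, $Y$ and $Y'$ have the same law, and hence a common mean $\mu$. The Cauchy--Schwarz inequality and \eqref{e:two.point} give
$$
\E_\xi\bigl\{ e^{\lambda(Y-Y')} \bigr\} \leq \Bigl( \E_\xi\bigl\{ e^{2\lambda(Y-\mu)} \bigr\}\, \E_\xi\bigl\{ e^{-2\lambda(Y'-\mu)} \bigr\} \Bigr)^{1/2} \leq e^{2\lambda^2s_n^2}.
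$$
By Jensen's inequality,
$$
\E\bigl\{ e^{\lambda(M-\E M)} \bigr\} \leq \E\bigl\{ e^{\lambda(M-M')} \bigr\} \leq e^{2\lambda^2s_n^2}.
$$
The map $m\mapsto\max\{1,\lfloor m/16\rfloor\}$ takes each value at most $31$ times, so $s_n^2\leq31\cdot203^2\,\sigma_n^2$. This proves \eqref{e:mgf} with $C_0=62\cdot203^2$. The variance bound follows by expanding at $\lambda=0$, and the tail bound follows from Markov's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{t:lower}} \label{s:proof.lower}

In view of Theorem \ref{t:upper} and \eqref{e:family}, the task is to construct optimal families that use many scales at once. In this subsection, lengths, distances and balls refer to $\delta$, while optimality and the numbers $e_j$ refer to $\rho=\delta^p$. Since $p<1$, we can fix $L=L(p)\geq1$ such that
\begin{equation} \label{e:L}
L^{-p}+(2+1/L)^p<2.
\end{equation}

\begin{lemma} \label{l:separated}
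Consider finitely many pairs $\{a_i,b_i\}$ of lengths $\ell_i=\delta(a_i,b_i)>0$. Suppose that, whenever $i\neq k$, the distance between the sets $\{a_i,b_i\}$ and $\{a_k,b_k\}$ is at least $L\min\{\ell_i,\ell_k\}$. Then the pairs form an optimal family.
\end{lemma}

\begin{proof}
Let $\{a,b\}$ be a shortest pair, of length $\ell$. Suppose that a minimal matching does not contain it, and instead joins $a$ to $x$ and $b$ to $y$. Put $s=\delta(a,x)$ and $t=\delta(b,y)$. By symmetry, we may assume that $s\geq t\geq L\ell$. Replace these two edges by $\{a,b\}$ and $\{x,y\}$. By concavity and \eqref{e:L}, the change in cost is at most
$$
\ell^p+(s+t+\ell)^p-s^p-t^p \leq \ell^p+(2t+\ell)^p-2t^p<0,
$$
a contradiction. Thus every minimal matching contains $\{a,b\}$. Remove this pair and use induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
\noindent\underline{\textit{Part I}} We first select the scales. For integers $0\leq k\leq\log_2n$, let $\omega_k:=2^ke_{2^k}^2$. Then $\sigma_n^2\leq\sum_k\omega_k$. Call $k$ \textit{regular} if $k\geq2$ and $e_{2^k}\geq e_{2^{k-1}}/2>0$. If $k\geq2$ is not regular, then $\omega_k\leq\omega_{k-1}/2$. Also, $\omega_0+\omega_1\leq3e_1^2$. It follows that
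\begin{equation} \label{e:regular}
\sigma_n^2 \leq \sum_k\omega_k \leq 6e_1^2+2\sum_{k\text{ regular}}\omega_k.
\end{equation}

Let $k$ be regular, and put $r_k:=e_{2^k}^{1/p}$ and $A:=2^{1+1/p}$. The entropy numbers of $(S,\delta)$ are $e_j^{1/p}$. As in the proof of Proposition \ref{p:lower}, there is therefore a set $S_k$ of $2^k+1$ points at mutual distances greater than $r_k/3$. By regularity, $S$ can be covered by $2^{k-1}$ sets of diameter at most $Ar_k$. Assign each point of $S_k$ to one of these sets that contains it, and pair up the points within each set. At most $2^{k-1}$ points are left over. Thus we can choose a family $\mathcal P_k$ of exactly $2^{k-2}$ disjoint pairs from $S_k$, all with lengths in $(r_k/3,Ar_k]$.

By the doubling property, there is $Q=Q(p,K)\geq1$ such that each ball of radius $LAr_k$ contains at most $Q$ points of $S_k$. Consequently, any pair of points of $S$ is within distance $LAr_k$ of at most $2Q$ members of $\mathcal P_k$.

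\smallskip
\noindent\underline{\textit{Part II}} Fix an integer $h$ with $2^h\geq16Q$. Let $\mathcal R$ be the set of regular indices in one residue class modulo $h$. We go through the indices $k\in\mathcal R$ in increasing order and select some members of each $\mathcal P_k$.

Before stage $k$, at most $\sum_{k'\leq k-h}2^{k'-2}\leq2^{k-h}$ pairs have been selected. Discard each member of $\mathcal P_k$ that is within distance $LAr_k$ of one of them. This removes at most $2Q\cdot2^{k-h}\leq2^{k-3}$ members, so at least $2^{k-3}$ remain. From these, select greedily at least $2^{k-3}/(2Q)$ pairs at mutual distances greater than $LAr_k$.

A pair selected at stage $k$ has length at most $Ar_k$. Its distance from every other pair selected at that stage or earlier is greater than $LAr_k$. By Lemma \ref{l:separated}, the selected pairs together form an optimal family. Their number is at most $\sum_{k\leq\log_2n}2^{k-2}\leq n/2$. Hence \eqref{e:family} gives
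$$
v_n \geq \frac14\sum_{k\in\mathcal R}\frac{2^{k-4}}{Q}\Bigl( \frac{r_k}{3} \Bigr)^{2p} \geq \frac1{576\,Q}\sum_{k\in\mathcal R}\omega_k.
$$
Sum this over the $h$ residue classes, and recall from \eqref{e:one.scale} that $e_1^2\leq72v_n$. Then \eqref{e:regular} yields
$$
\sigma_n^2 \leq (432+1152\,Qh)\,v_n,
$$
which is the required lower bound.
\end{proof}

\end{document}
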